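\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp confinement under area tilts]{Sharp Confinement of Brownian Polymers under General Area Tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
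We study non-colliding Brownian paths above a hard wall, the $i$-th of which is penalized by $\rho_i$ times the area below it. For arbitrary $\rho_1>0$ and $\rho_2,\rho_3,\ldots\ge0$ we show that the mean height of the top path is comparable to $\sum_k(\rho_1+\dots+\rho_k)^{-1/3}$, and that the stack is confined if and only if this series converges. We identify the lowest confining curve up to an additive constant. We also show that confinement forces a spectral gap which is uniform in the number of paths. This applies to geometric tilts with any ratio $\lambda>1$.
\end{abstract}
\maketitle

\section{Brownian polymers under general area tilts}

\subsection{Introduction}
Non-intersecting random lines above a wall push each other upwards, while area tilts press them down. Caputo, Ioffe and Wachtel \cite{CIW1} proposed such an ensemble as a model for the level lines of the Solid-On-Solid interface, with the tilt $\rho_i=a\lambda^{i-1}$, $\lambda>1$, on the $i$-th line from the top. Their main theorem says that these tilts win: the height of the top line $X_1$ is tight as the number of lines and the length of the time interval grow. They derive it from a uniform bound on the expectation of the curved maximum $\max_t[X_1(t)-|t|^\alpha]_+$, for $\alpha\in(0,\frac12)$.

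In this paper we find necessary and sufficient conditions for both statements. We determine which sequences of non-negative tilts confine the stack, and which monotone curves can replace $|t|^\alpha$.

\subsection{Geometric tilts and equal tilts}
Much is now known in the geometric case. The infinite ensemble was constructed in \cite{CIW2}, and identified with the limit under free boundary conditions in \cite{DLZ,CG}. Caputo and Ganguly \cite{CG} proved that the upper tail of its top line agrees, to leading exponential order, with that of a single tilted line, the Ferrari--Spohn diffusion \cite{FS}. Gibbs states were classified in \cite{BCG}, where logarithmic bounds on maxima can also be found, and convergence of random walk ensembles was proved in \cite{HKS}. Recently Ganguly and Winstein \cite{GW} obtained exponential decay of correlations and a uniform spectral gap for sufficiently large $\lambda$. They expect the decay to hold for all $\lambda>1$.

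If all tilts are equal the model is determinantal \cite{IVW}. The top line then escapes to infinity, with Airy fluctuations \cite{FSh,DS}. We are not aware of previous work which locates the transition between these two cases.

The recursion of \cite{CIW1} adds one line at a time and discards the lines above it. It thus allots a height of order at least $\rho_i^{-1/3}$ to the $i$-th line. This overestimates the height when the tilts grow slowly, because each line carries the weight of all the lines above it.

\subsection{The model and the results}
\subsubsection{\bf Notation.}
Let $\bbA_n^+=\{x\in\bbR^n: x_1>\dots>x_n>0\}$. We write $\mathbf P^x_I$ for the law, and the expectation, of a standard Brownian motion $X=(X_1,\dots,X_n)$ on the interval $I$ started at $x$. The event that $X$ stays in $\bbA_n^+$ during $I$ is denoted by $\Omega_I$.

A sequence of tilts $\rho=(\rho_i)_{i\ge1}$ is \emph{admissible} if $\rho_1>0$ and $\rho_i\ge0$ for all $i$. No monotonicity is assumed. Define
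\[
p_k=\rho_1+\dots+\rho_k,\qquad S_n=\sum_{k=1}^np_k^{-1/3},\qquad S_\infty=\lim_{n\to\infty} S_n .
\]
We call $p_k$ the \emph{pressures}. In terms of the gaps $g_k=x_k-x_{k+1}$, with $x_{n+1}=0$, the potential is
\[
V(x)=\sum_{i=1}^n\rho_ix_i=\sum_{k=1}^np_kg_k .
\]
The zeros of the Airy function are $-\omega_1>-\omega_2>\cdots$, and $\omega=\omega_1=2.338\ldots$

\subsubsection{\bf Polymer measures.}
The polymer measure with free boundary conditions is
\begin{equation}\label{eq:free}
\bbP_{n,T}[F]=\frac1{Z_{2T}}\int_{\bbA_n^+}\mathbf P^x_{[-T,T]}\Big(F(X)\,\1_{\Omega_{[-T,T]}}\,\e^{-\int_{-T}^TV(X(t))\dd t}\Big)\dd x ,
\end{equation}
where $Z_{2T}$ is the normalization. For $\rho_i=a\lambda^{i-1}$ this is the measure of \cite{CIW1}.

Let $H=-\frac12\Delta+V$ on $\bbA_n^+$ with Dirichlet boundary conditions. Let $E$ be its lowest eigenvalue and $\psi>0$ the normalized ground state. As $T\to\infty$, the measure $\bbP_{n,T}$ converges to the law $\bbP_n$ of a stationary diffusion with invariant density $\psi^2$; see Appendix~\ref{app}. Expectations are denoted by $\bbE_{n,T}$ and $\bbE_n$. Under $\bbE_n$, a function of $x$ is understood to be evaluated at $X(0)$.

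\subsubsection{\bf Main results.}
As in the formulation given in \cite{CIW2}, we keep $T$ away from zero. Fix $\chi>0$ and assume throughout that
\begin{equation}\label{eq:T}
T\ge\chi\rho_1^{-2/3}.
\end{equation}

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $\chi$, such that for all admissible $\rho$, all $n$, $T$ and $t\in[-T,T]$,
\[
cS_n\le\bbE_{n,T}[X_1(t)]\le CS_n .
\]
If $S_\infty=\infty$, then $X_1(t)\to\infty$ in probability as $n\to\infty$, uniformly in $T$ and $t$. In particular, the laws of $X_1(0)$ under $\{\bbP_{n,T}\}_{n,T}$ are tight if and only if
\begin{equation}\label{eq:crit}
\sum_{k=1}^\infty(\rho_1+\dots+\rho_k)^{-1/3}<\infty .
\end{equation}
\end{theorem}

For example, $\rho_i=i^\alpha$ confines if and only if $\alpha>2$, and $\rho_i=i^2\log^\beta(1+i)$ confines if and only if $\beta>3$.

Following \cite{CIW1}, define the curved maximum $\xi^T_\varphi(h)=\max_{|t|\le T}[h(t)-\varphi(t)]_+$. Set
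\[
\varphi_*(t)=\Big(\frac9{32\rho_1}\Big)^{1/3}\log^{2/3}\big(1+\rho_1^{2/3}|t|\big).
\]

\begin{theorem}\label{thm:curve}
There is $C=C(\chi)$ such that $\bbE_{n,T}[\xi^T_{\varphi_*}(X_1)]\le CS_n$ for all admissible $\rho$ and all $n,T$. Moreover, if $\varphi\ge0$ is continuous, even and non-decreasing on $\bbR_+$, then
\[
\sup_{n,T}\bbE_{n,T}\big[\xi^T_\varphi(X_1)\big]<\infty
\quad\Longleftrightarrow\quad
S_\infty<\infty\ \text{ and }\ \inf_t\big(\varphi(t)-\varphi_*(t)\big)>-\infty .
\]
\end{theorem}

For geometric tilts, the leading order of $\varphi_*$ is the one suggested by the tail estimate of \cite{CG}. Theorem~\ref{thm:curve} locates the curve up to an additive constant. In the stationary case we can say more.

\begin{theorem}\label{thm:stat}
There are universal $c,C>0$ such that for all admissible $\rho$ and all $n$:
\begin{itemize}
\item[(a)] $\frac17\,p_k^{-1/3}\le\bbE_n[g_k]\le\omega\,p_k^{-1/3}$ for every $k\le n$.
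\item[(b)] $\bbE_n\exp\big(\frac43\sqrt{2\rho_1}\,[X_1(0)-3\omega S_n]_+^{3/2}\big)\le2$.
\item[(c)] $\big|\bbE_n[X_1(0)]-(\pi^2/3)^{1/3}S_n\big|\le C\rho_1^{-1/9}S_n^{2/3}$.
\item[(d)] The spectral gap of $H$ is at least $cS_n^{-2}$. Hence, if $F,G\in L^2(\bbP_n)$ depend on the paths before time $0$ and after time $t\ge0$ respectively, then
\[
|\Cov(F,G)|\le\e^{-ct/S_n^2}\sqrt{\Var F\,\Var G}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Let $\rho_i=a\lambda^{i-1}$ with any $\lambda>1$. Then (d) gives a spectral gap which is uniform in $n$, and so removes the assumption of \cite{GW} that $\lambda$ is large. The measures $\bbP_n$ converge to the infinite ensemble \cite{CIW2,DLZ}, and by (b) so do the moments. Therefore $\Cov(X_i(0),X_j(t))$ decays exponentially in the infinite ensemble for every $\lambda>1$. Also, as $\lambda\downarrow1$ we have $a^{1/3}(\lambda-1)^{2/3}S_\infty\to\int_0^\infty(\e^s-1)^{-1/3}\dd s=2\pi/\sqrt3$. By (c), the top line of the infinite ensemble has mean height
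\[
(1+o(1))\,2\pi^{5/3}3^{-5/6}\,a^{-1/3}(\lambda-1)^{-2/3}.
\]
We do not claim that the error term in (c) or the power of $S_n$ in (d) is optimal.
\end{remark}

\subsection{Structure of the proof}
\subsubsection{\bf Brownian scaling.}
The process $\rho_1^{1/3}X(\rho_1^{-2/3}\,\cdot\,)$ is a polymer with tilts $\rho/\rho_1$, and all three theorems are invariant under this map. From now on admissible tilts are normalized by $\rho_1=1$. Then $1=p_1\le p_2\le\cdots$, $S_n\ge1$ and $T\ge\chi$. The constants $c,C$ may change from line to line. They depend at most on $\chi$ unless stated otherwise, and they are universal in estimates on $\bbP_n$.

\subsubsection{\bf A general class of polymers.}
We shall also need real tilts $\sigma=(\sigma_1,\dots,\sigma_n)$, a continuous floor $h$ in place of the wall, and two kinds of boundary conditions. Either $X(\pm T)$ are fixed, or they are integrated as in \eqref{eq:free} with the extra weight
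\[
\exp\Big(-\nu_-\sum_iX_i(-T)-\nu_+\sum_iX_i(T)\Big).
\]
We call $\nu_\pm\in\bbR$ the slopes. The free measure, with $\nu_\pm=0$, is denoted by $\bbP_{n,T}[\,\cdot\,|h,\sigma]$. It is well defined whenever the pressures of $\sigma$ are positive, see \eqref{eq:Z}.

Let $f$ be a quadratic polynomial with $f''=\kappa$. By the Cameron--Martin formula and the identity $\int f'\dd U=[f'U]_{-T}^T-\kappa\int U\dd t$, subtracting $f$ from all paths gives a polymer in the same class, with
\begin{equation}\label{eq:shift}
\text{floor }h-f,\qquad\text{tilts }\sigma_i-\kappa,\qquad\text{slopes }\nu_\pm\pm f'(\pm T).
\end{equation}
Fixed boundary values are simply shifted. This way of straightening a floor is taken from \cite{MZ,CIW1}.

\subsubsection{\bf Stochastic domination.}
Paths are ordered coordinatewise, and $\prec$ denotes stochastic domination.

\begin{lemma}[{\cite[Lemma 1.2]{CIW1}}]\label{lem:SD}
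Among well defined polymer measures, raising the floor, lowering the tilts, raising the fixed boundary values or lowering the slopes makes the measure stochastically larger.
\end{lemma}

In \cite{CIW1} tilts are positive and floors are non-negative. By \eqref{eq:shift}, the general case reduces to this one after adding $K(1+t^2)$, with $K$ large, to all paths of both polymers.

\begin{lemma}\label{lem:par}
Let $f(t)=y+\frac\kappa2(t-t_0)^2$ with $|t_0|\le T$. Suppose that $\rho$ and $\rho-\kappa=(\rho_i-\kappa)_{i\le m}$ have positive pressures. Let $X\sim\bbP_{m,T}[\,\cdot\,|h,\rho]$ and $U\sim\bbP_{m,T}[\,\cdot\,|0,\rho-\kappa]$. If $\kappa\ge0$ and $h\le f$, then $X\prec f+U$. If $\kappa\le0$ and $h\ge f$, then $X\succ f+U$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:SD} to replace $h$ by $f$, and subtract $f$. The resulting slopes $\kappa(T\mp t_0)$ have the sign of $\kappa$. Use Lemma~\ref{lem:SD} again to remove them.
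\end{proof}

\subsubsection{\bf Cutting and recursion.}
The main tool is proved in Section~\ref{sec:cut}: cutting the stack at the $k$-th gap changes the ground state energy by at most $\omega p_k^{2/3}$, however many lines lie on either side. In Section~\ref{sec:height} we prove Theorem~\ref{thm:main} by two recursions, one for curved maxima and one for curved minima. They are modelled on the recursion of \cite{CIW1}, but each step treats a whole block of lines and keeps all the lines above it. Section~\ref{sec:curve} contains the proofs of Theorem~\ref{thm:curve} and Theorem~\ref{thm:stat}(b). Parts (c) and (d) follow from a concentration estimate in Section~\ref{sec:rigid}.

\section{Cutting the stack}\label{sec:cut}
In this section $p_1,\dots,p_n$ are arbitrary positive numbers, so tilts may be negative. The quadratic form of $H$ is $\calE(f)=\int\frac12|\nabla f|^2+Vf^2$. The map $x\mapsto g$ sends $\bbA_n^+$ onto $(0,\infty)^n$ with Jacobian one, and $\partial_{x_i}=\partial_{g_i}-\partial_{g_{i-1}}$, where $\partial_{g_0}=0$.

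Let $J=[a,b]\subset[1,n]$ be an interval of integers. Say that line $i\le n$ is \emph{attached} to $J$ if $a\le i\le b+1$. Define
\[
E(J)=\inf\Big\{\frac12\sum_{i\text{ attached to }J}\|(\partial_i-\partial_{i-1})F\|_2^2+\sum_{k\in J}p_k\int g_kF^2\Big\}.
\]
The infimum is over real $F\in C_c^\infty((0,\infty)^J)$ with $\|F\|_2=1$, and $\partial_k$ means $\partial_{g_k}$ for $k\in J$ and $0$ otherwise. Set $E(\emptyset)=0$. Then $E([1,n])=E$. The number $E(J)$ is non-decreasing in the pressures and, by scaling, homogeneous of degree $2/3$ in them.

Given a set of cuts $B\subset[1,n]$, let $J_1,\dots,J_r$ be the maximal intervals of $[1,n]\setminus B$, and put $E_B=\sum_lE(J_l)$. Each line is attached to at most one $J_l$. Call it \emph{loose} if it is attached to none.

\begin{lemma}\label{lem:cut}
For every $B$ and every $f$ in the form domain,
\begin{align}
E&\le E_B+\omega\sum_{k\in B}p_k^{2/3},\label{eq:glue}\\
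\calE(f)&\ge E_B\|f\|_2^2+\sum_{k\in B}p_k\int g_kf^2+\frac12\sum_{i\text{ loose}}\|\partial_{x_i}f\|_2^2 .\label{eq:cut}
\end{align}
Furthermore, $0\le E(J)\le\omega\sum_{k\in J}p_k^{2/3}$ for every interval $J$.
\end{lemma}
\begin{proof}
Take the trial function $f=\prod_lF_l(g_{J_l})\prod_{k\in B}\phi_k(g_k)$, with smooth, compactly supported, normalized factors. If $g_i$ and $g_{i-1}$ belong to different factors, then $\int\partial_{g_i}f\,\partial_{g_{i-1}}f=0$, because $\int F\,\partial F=0$ for each factor $F$ and each of its partial derivatives. Each derivative $\partial_{g_k}$ occurs in the kinetic energy of at most two lines. Hence $\calE(f)$ is at most the sum of the forms defining $E(J_l)$, evaluated at $F_l$, plus
\[
\sum_{k\in B}\int_0^\infty\big(\phi_k'(g)^2+p_k\,g\,\phi_k(g)^2\big)\dd g .
\]
The infimum of the $k$-th integral is $\omega p_k^{2/3}$. This proves \eqref{eq:glue}. The bound on $E(J)$ follows in the same way from a product of functions of one variable.

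It suffices to prove \eqref{eq:cut} for $f\in C_c^\infty(\bbA_n^+)$. Consider $J_l=[a,b]$, and freeze the lines which are not attached to it. If $b<n$, use the coordinates $g_a,\dots,g_b$ and $z=x_a+\dots+x_{b+1}$. Then $\partial_{x_i}=\partial_i-\partial_{i-1}+\partial_z$. Since $\sum_{i=a}^{b+1}(\partial_i-\partial_{i-1})=0$, we have pointwise
\[
\sum_{i=a}^{b+1}|\partial_{x_i}f|^2\ge\sum_{i=a}^{b+1}|(\partial_i-\partial_{i-1})f|^2 .
\]
For fixed $z$, the function $f$ belongs to $C_c^\infty((0,\infty)^{J_l})$. Therefore the kinetic energy of the attached lines, plus $\sum_{k\in J_l}p_k\int g_kf^2$, is at least $E(J_l)\|f\|_2^2$. If $b=n$, the same is true without introducing $z$. Sum over $l$.
\end{proof}

The following consequence contains Theorem~\ref{thm:stat}(a).

\begin{proposition}\label{prop:gap}
For any positive pressures, $\bbE_n[g_k]\le\omega p_k^{-1/3}$. If the pressures are non-decreasing, then also $\bbE_n[g_k]\ge\frac17p_k^{-1/3}$.
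\end{proposition}
\begin{proof}
Combine \eqref{eq:glue} with \eqref{eq:cut} for $f=\psi$. The choice $B=\{k\}$ gives $p_k\bbE_n[g_k]\le\omega p_k^{2/3}$. For $B=\{k-1,k\}\cap[1,n]$ the $k$-th line is loose, so $\|\partial_{x_k}\psi\|_2^2\le4\omega p_k^{2/3}$. Hardy's inequality in the variable $x_k$ gives $\bbE_n[g_k^{-2}]\le4\|\partial_{x_k}\psi\|_2^2\le16\omega p_k^{2/3}$. Since $16\omega<49$, Jensen's inequality completes the proof.
\end{proof}

\section{Height of the top path}\label{sec:height}
We prove Theorem~\ref{thm:main}. Fix $t_0\in[-T,T]$, set $\theta=\min(1,\chi/2)$, and let $X_i\equiv0$ for $i>n$. Write $\osc_I=\max_I-\min_I$. A standard Brownian motion $W$ satisfies
\begin{equation}\label{eq:osc}
\mathbf P(\osc_{[0,\tau]}W>d)\le2\e^{-d^2/(8\tau)}.
\end{equation}

\subsection{Reduction to a short time window}
Consider $m$ lines with real tilts $\sigma$, whose pressures $q_k$ lie in $(0,R]$ for some $R\ge1$. In this subsection $V,H,E,\psi$ refer to these tilts. Set
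\begin{equation}\label{eq:tau}
\tau=\theta R^{-2/3}\le T/2,\qquad\calL=\sum_{k=1}^m\Big(1+\log\frac R{q_k}\Big).
\end{equation}
A \emph{window} is a closed subinterval of $[-T,T]$ of length $\tau$. Cover $[-T,T]$ by consecutive windows starting at $-T$, together with $[T-\tau,T]$. For each integer $\ell\ge0$, at most four windows of this cover have distance from $t_0$ in $[\ell\tau,(\ell+1)\tau)$.

\begin{lemma}\label{lem:window}
Let the event $\calA$ depend only on the paths in a window $I$, and be invariant under time reversal of $I$. Then
\[
\bbP_{m,T}[\calA\,|\,0,\sigma]\le\e^{C\calL}\sup_{x\in\bbA_m^+}\mathbf P_I^x\big(\1_\calA\1_{\Omega_I}\e^{-\int_IV(X)}\big).
\]
Also, for every $t$, the density of $X(t)$ under this measure is at most $\e^{C\calL}\tau^{-m/2}$.
\end{lemma}
\begin{proof}
Let $u_s=\e^{-sH}1\le1$, so that $Z_s=\|u_s\|_1=\|u_{s/2}\|_2^2$. Put $D=\prod_k(\tau^{3/2}q_k)^{-1}\ge1$. By \eqref{eq:Z}, $\|u_\tau\|_2^2\le Z_\tau\le\tau^{m/2}D$. Hence
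\[
\|u_s\|_2^2\le\e^{-2(s-\tau)E}\tau^{m/2}D,\qquad s\ge\tau .
\]
Since $V\ge0$ on $\bbA_m^+$, the kernel of $\e^{-\tau H}$ is bounded by the Gaussian kernel, and $\|\e^{-\tau H}\|_{2\to\infty}\le\tau^{-m/4}$. These two bounds give, for $s\ge2\tau$,
\begin{equation}\label{eq:up}
Z_s\le\e^{-(s-2\tau)E}\tau^{m/2}D,\qquad\|u_s\|_\infty\le\e^{-(s-2\tau)E}D^{1/2}.
\end{equation}
The first inequality extends to $s\ge\tau$ because $Z_s\le Z_\tau$. The second extends to $s\ge0$ because $u_s\le1$.

In the other direction, $1\le\|\psi\|_1\|\psi\|_\infty$ and $\|\psi\|_\infty\le\e^{\tau E}\tau^{-m/4}$. Therefore
\begin{equation}\label{eq:low}
Z_{2T}\ge\langle u_T,\psi\rangle^2=\e^{-2TE}\|\psi\|_1^2\ge\e^{-(2T+2\tau)E}\tau^{m/2}.
\end{equation}

Write $I=[-T+s,T-s']$. By time reversal we may assume $s\ge s'$, and then $s\ge\tau$. By the Markov property, the probability of $\calA$ is at most the supremum in the statement multiplied by
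\[
\frac{Z_s\|u_{s'}\|_\infty}{Z_{2T}}\le\e^{7\tau E}D^{3/2}.
\]
The density of $X(t)$ is $u_{T+t}u_{T-t}/Z_{2T}\le\e^{6\tau E}D\tau^{-m/2}$. Finally, $\tau E\le\omega m$ by Lemma~\ref{lem:cut}, and $\log D\le C\calL$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $U\sim\bbP_{m,T}[\,\cdot\,|0,\sigma]$ and let $I$ be a window.
\begin{itemize}
\item[(i)] If $\sum_i\sigma_i^2\le R^2$, then $\bbE\exp\big(\frac\tau4\max_IV(U)\big)\le\e^{C\calL}$.
\item[(ii)] There are $\delta\in(0,1)$ and $N_0$, depending only on $\chi$, with the following property. If $m=2N-1$ with $N\ge N_0$, and $q_k\ge R/3$ for all $k$, then
\[
\bbP\big(\min\nolimits_IU_N\le\delta N\sqrt\tau\big)\le\e^{-2N}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\tau\max_IV>r$, then either $\int_IV\ge r/2$ or $\osc_IV>r/(2\tau)$. Under $\mathbf P^x_I$ the process $V(X)$ is a Brownian motion with variance at most $R^2$ per unit time, and $\tau^3R^2\le1$. By Lemma~\ref{lem:window} and \eqref{eq:osc},
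\[
\bbP\big(\tau\max\nolimits_IV(U)>r\big)\le\e^{C\calL}\big(\e^{-r/2}+2\e^{-r^2/32}\big).
\]
Integrate this against $\frac14\e^{r/4}\dd r$.

(ii) Here $\calL\le5N$. Let $d=\delta N\sqrt\tau$. On $\Omega_I\cap\{\min_IX_N\le d\}$, either $\osc_IX_N>d$, or at the right end of $I$ we have $2d\ge X_N>\dots>X_{2N-1}>0$. Under $\mathbf P_I^x$ the latter has probability at most $(2\pi\tau)^{-N/2}(2d)^N/N!\le(3\delta)^N$. By Lemma~\ref{lem:window}, the probability in question is at most $\e^{CN}\big(2\e^{-\delta^2N^2/8}+(3\delta)^N\big)$. Choose first $\delta$ small and then $N_0$ large.
\end{proof}

\subsection{The upper bound}
We group the lines by pressure. For $j\ge0$ let $n_j=\#\{k\le n:p_k<8^j\}$, and set
\[
\kappa_j=\frac{2^{-j}}{2S_n},\qquad\xi_j=\max_{|t|\le T}\Big[X_{n_j+1}(t)-\frac{\kappa_j}2(t-t_0)^2\Big].
\]
Then $X_1(t_0)\le\xi_0$, and $\xi_j=0$ for large $j$. If $n_j=n_{j+1}$, then $\xi_j\le\xi_{j+1}$.

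Suppose that $m=n_{j+1}>n_j$, and let $\sigma_i=\rho_i-\kappa_{j+1}$ for $i\le m$. Since the pressures increase, $k\le S_np_k^{1/3}\le S_np_k$. Hence the pressures of $\sigma$ satisfy $p_k/2\le q_k\le p_k$, and $\sum_i|\sigma_i|\le\frac32p_m$. We may thus use Lemma~\ref{lem:two}(i) with $R=8^{j+2}$. In this case $\tau=\theta4^{-j-2}$, and $\calL$ is at most
\[
\calL_j=\sum_{k\le n_{j+1}}\Big(1+\log\frac{2\cdot8^{j+2}}{p_k}\Big).
\]

Given $X_{m+1},\dots,X_n$, the top $m$ lines have law $\bbP_{m,T}[\,\cdot\,|X_{m+1},\rho]$. Their floor lies below $\xi_{j+1}+\frac{\kappa_{j+1}}2(t-t_0)^2$. Since $\kappa_j=2\kappa_{j+1}$, Lemma~\ref{lem:par} gives
\begin{equation}\label{eq:rec}
\bbE_{n,T}[\xi_j]\le\bbE_{n,T}[\xi_{j+1}]+\bbE[M],\qquad M=\max_{|t|\le T}\Big[U_{n_j+1}(t)-\frac{\kappa_{j+1}}2(t-t_0)^2\Big],
\end{equation}
where $U\sim\bbP_{m,T}[\,\cdot\,|0,\sigma]$.

Let $V_\sigma=\sum_kq_kg_k$. Since $q_k\ge8^j/2$ for $k>n_j$, we have $U_{n_j+1}\le2\cdot8^{-j}V_\sigma(U)$. Thus $\beta U_{n_j+1}\le\frac\tau4V_\sigma(U)$ for $\beta=\theta2^j/128$. Note that $\beta\kappa_{j+1}=\theta/(512S_n)$. Summing Lemma~\ref{lem:two}(i) over the cover, we get
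\[
\bbE\,\e^{\beta M}\le4\e^{C\calL_j}\sum_{\ell\ge0}\e^{-\beta\kappa_{j+1}\tau^2\ell^2/2}\le C\e^{C\calL_j}4^j\sqrt{S_n}.
\]
By Jensen's inequality, $\bbE[M]\le C2^{-j}(\calL_j+1+j+\log S_n)$. Iterating \eqref{eq:rec} yields
\[
\bbE_{n,T}[X_1(t_0)]\le C\sum_{j\ge0}2^{-j}\calL_j+C(1+\log S_n).
\]
An index $k$ with $8^i\le p_k<8^{i+1}$ contributes at most $C\sum_{j\ge i}2^{-j}(1+j-i)\le Cp_k^{-1/3}$ to the sum. Therefore
\begin{equation}\label{eq:upper}
\bbE_{n,T}[X_1(t_0)]\le CS_n .
\end{equation}

\subsection{The lower bound}
This time we group the lines by index. For $j\ge0$ set
\[
\kappa_j=2^{-j},\qquad\eta_j=\min_{|t|\le T}\Big[X_{2^j}(t)+\frac{\kappa_j}2(t-t_0)^2\Big].
\]
Then $X_1(t_0)\ge\eta_0\ge\eta_1\ge\dots\ge0$.

Write $N=2^j$ and $m=2N-1$, and suppose $m\le n$. Given the lower lines, the top $m$ lines have the floor $X_{2N}\ge\eta_{j+1}-\frac{\kappa_{j+1}}2(t-t_0)^2$. Apply Lemma~\ref{lem:par}, and then use Lemma~\ref{lem:SD} to add $p_m$ to the tilt of the top line. It follows that
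\[
\eta_j-\eta_{j+1}\succ\min_{|t|\le T}\Big[U_N(t)+\frac{(t-t_0)^2}{4N}\Big],
\]
where $U$ is a free polymer above the wall with $m$ lines and pressures
\[
q_k=p_m+p_k+\frac k{2N}\in[p_m,3p_m].
\]

We use Lemma~\ref{lem:two}(ii) with $R=3p_m$. Let $d_j=\delta N\sqrt\tau=cNp_m^{-1/3}$. Since $d_j\le N$, only times with $|t-t_0|<2N$ can bring the minimum below $d_j$. These times are covered by at most $CNp_m^{2/3}$ windows.

Fix a large $K$, and call $j$ \emph{good} if $m\le n$, $N\ge K$ and $p_m\le\e^N$. If $K\ge K_0(\chi)$, then for good $j$,
\[
\bbP_{n,T}(\eta_j-\eta_{j+1}<d_j)\le CN\e^{2N/3}\e^{-2N}\le\e^{-N}.
\]
So $X_1(t_0)\ge\sum_{j\text{ good}}d_j$ with probability at least $1-2\e^{-K}$.

The intervals $[2N-1,4N-2]$, $j\ge0$, partition the positive integers. By monotonicity of the pressures, $S_n\le2\sum_{j:\,m\le n}Np_m^{-1/3}$. The indices $j$ which are not good contribute at most $2K+\sum_jN\e^{-N/3}\le CK$ to the last sum. Therefore
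\begin{equation}\label{eq:lower}
\bbP_{n,T}\big(X_1(t_0)\ge cS_n-CK\big)\ge1-2\e^{-K},\qquad K\ge K_0 .
\end{equation}
This proves the divergence in probability when $S_\infty=\infty$. It also gives $\bbE_{n,T}[X_1(t_0)]\ge cS_n-C$.

Finally, by Lemma~\ref{lem:SD}, $X_1$ dominates a single free line with tilt $1$. By Lemma~\ref{lem:window} with $m=R=1$, the density of that line at time $t_0$ is at most $C$. Hence $\bbE_{n,T}[X_1(t_0)]\ge c$. Together the two bounds give $\bbE_{n,T}[X_1(t_0)]\ge cS_n$ with a smaller $c$, and Theorem~\ref{thm:main} is proved.\qed

\section{The optimal curved maximum}\label{sec:curve}
Set $\gamma=\frac43\sqrt2$ and $\mu=\frac32\omega S_n$. Then $\exp(\gamma\varphi_*(t)^{3/2})=1+|t|$.

\subsection{Removing the top line}
Let $H'$ be the operator for the lines $x_2>\dots>x_n>0$ with tilts $\rho_2,\dots,\rho_n$. Let $E'$ be the bottom of its spectrum, with $E'=0$ if $n=1$.

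\begin{lemma}\label{lem:mu}
$E-E'\le\mu$.
\end{lemma}
\begin{proof}
For $s\in[0,1]$, let $e(s)$ be the bottom of the spectrum for $n-1$ lines with pressures $p_2-s,\dots,p_n-s$. Then $e(1)=E'$, and $E\le\omega+e(0)$ by \eqref{eq:glue} with $B=\{1\}$. For $s<s'<1$, use the ground state at $s'$ as a trial function at $s$. Proposition~\ref{prop:gap} and the bound $p_k-s'\ge(1-s')p_k$ give
\[
e(s)-e(s')\le(s'-s)\,\omega\,(1-s')^{-1/3}(S_n-1).
\]
As an infimum of non-increasing affine functions, $e(s)$ tends to $e(1)$ when $s\uparrow1$. Integrating, we find $e(0)-e(1)\le\frac32\omega(S_n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(b)]
We use Agmon's method \cite{Ag} in the variable $x_1$. Freezing $x_1$ shows that $\calE(f)\ge\int(x_1+E')f^2$. By Lemma~\ref{lem:mu} and \eqref{eq:gs}, every bounded Lipschitz function $w=w(x_1)$ satisfies
\[
\bbE_n[(x_1-\mu)w^2]\le\tfrac12\bbE_n[(w')^2].
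\]
Take $w=\min\{K,\exp(\frac\gamma2[x_1-2\mu]_+^{3/2})\}$ with $K\ge1$. Then $\frac12(w')^2\le[x_1-2\mu]_+w^2$, so that $\bbE_n[(\min(x_1,2\mu)-\mu)w^2]\le0$. Since $w=1$ on $\{x_1<2\mu\}$, this gives $\bbE_n[w^2;x_1\ge2\mu]\le1$. Hence $\bbE_n[w^2]\le2$, and we let $K\to\infty$.
\end{proof}

We also need to control oscillations. In the representation \eqref{eq:stat}, drop the tilt of the top line and the constraint on it. This gives
\[
\bbP_n(\osc_{[0,\tau]}X_1>1)\le\e^{\tau E}\big\langle\psi,(Q\otimes\e^{-\tau H'})\psi\big\rangle .
\]
Here $\psi$ is extended by zero, and $Q$ is the transition kernel of one Brownian motion restricted to the event $\{\osc_{[0,\tau]}>1\}$. This kernel is symmetric, so \eqref{eq:osc} and Schur's test give $\|Q\|\le2\e^{-1/(8\tau)}$. By Lemma~\ref{lem:mu},
\[
\bbP_n(\osc_{[0,\tau]}X_1>1)\le2\e^{\tau\mu-1/(8\tau)}.
\]
Given $y\ge0$, split $[0,1]$ into $\lceil\mu+8\gamma y^{3/2}\rceil$ equal intervals. Apply the last bound to each interval, and Theorem~\ref{thm:stat}(b) to its left endpoint. We obtain
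\begin{equation}\label{eq:unit}
\bbP_n\big(\max\nolimits_{[0,1]}X_1>2\mu+1+y\big)\le C\mu(1+y^{3/2})\,\e^{-\gamma y^{3/2}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:curve}: the upper bound}
Let $a_k=\varphi_*(k)$ and $z\ge1$. Apply \eqref{eq:unit} with $y=a_k+z$ on the intervals $\pm[k,k+1]$, and use
\[
(a+z)^{3/2}\ge a^{3/2}+\tfrac12z\sqrt a+\tfrac12z^{3/2}.
\]
This gives, for every $T$,
\[
\bbP_n\big(\xi^T_{\varphi_*}(X_1)>2\mu+1+z\big)\le C\mu(1+z^{3/2})\e^{-\gamma z^{3/2}/2}\sum_{k\ge0}\frac{(1+a_k^{3/2})\,\e^{-\gamma\sqrt{a_k}/2}}{1+k}.
\]
The series converges, because $\sqrt{a_k}$ is a constant multiple of $\log^{1/3}(1+k)$. Integrating over $z$ yields $\bbE_n[\xi^T_{\varphi_*}(X_1)]\le CS_n$.

Now let $X\sim\bbP_{n,T}$ and $Y\sim\bbP_n$ be independent, and put $M=X_1(-T)+X_1(T)$. Condition on $X(\pm T)$ and $Y(\pm T)$. Then $X$ and $M+Y$ are polymers on $[-T,T]$ with the same tilts, and the second has a higher floor and higher boundary values. By Lemma~\ref{lem:SD}, and \eqref{eq:upper} with $t_0=\pm T$,
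\[
\bbE_{n,T}[\xi^T_{\varphi_*}(X_1)]\le\bbE_{n,T}[M]+\bbE_n[\xi^T_{\varphi_*}(Y_1)]\le CS_n .
\]
This is the first claim. The implication $\Leftarrow$ follows, since $\varphi\ge\varphi_*-K$ with $K\ge0$ implies $\xi^T_\varphi\le\xi^T_{\varphi_*}+K$.

\subsection{Proof of Theorem~\ref{thm:curve}: necessity}
Suppose that the supremum in the theorem equals $K<\infty$. Since $X_1(0)\le\varphi(0)+\xi^T_\varphi(X_1)$, Theorem~\ref{thm:main} gives $S_\infty<\infty$. Next, take $n=1$ and let $T\to\infty$. For every integer $L\ge1$ we get
\begin{equation}\label{eq:nec}
\bbE_1\big[\max\nolimits_{[0,L]}X_1\big]\le\varphi(L)+K .
\end{equation}
The invariant density of $\bbP_1$ is proportional to $\mathrm{Ai}(2^{1/3}x-\omega)^2$. For large $x$ it is of order $x^{-1/2}\exp(-\gamma(x-2^{-1/3}\omega)^{3/2})$. Since $2^{-1/3}\omega>\frac32$, integration over $[r,r+1]$ shows that $\bbP_1(X_1(0)>r)\ge r\e^{-\gamma r^{3/2}}$ for large $r$.

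Let $L$ be large, $r=\varphi_*(L)$ and $\mathcal N=\#\{k\in\{0,\dots,L\}:X_1(k)>r\}$. Then $\bbE_1\mathcal N\ge r$. For $n=1$ the operator $H$ has a positive spectral gap, so $\Var\mathcal N\le C\,\bbE_1\mathcal N$. By Chebyshev's inequality, $\bbP_1(\mathcal N=0)\le C/r$. Thus the left side of \eqref{eq:nec} is at least $r-C$, and $\varphi(L)\ge\varphi_*(L)-C-K$. Since $\varphi$ is monotone and $\varphi_*(L+1)-\varphi_*(L)$ is bounded, $\varphi-\varphi_*$ is bounded below.\qed

\section{Rigidity and the spectral gap}\label{sec:rigid}
\subsection{Concentration of the potential of a block}
For $J=[a,b]\subset[1,n]$, let $V_J=\sum_{k\in J}p_kg_k$. Let $J^\circ=[a+1,b-1]$, which may be empty.

\begin{lemma}\label{lem:rigid}
$\bbE_n\big[\big(V_J-\frac23E(J^\circ)\big)^2\big]\le C|J|\,p_b^{4/3}$.
\end{lemma}
\begin{proof}
Write $N=|J|$ and $W=V_J-\frac23E(J^\circ)$, and take $B=\{a,b\}$. Let $|s|\le\frac12$. Multiplying the pressures in $J$ by $1-s$ multiplies $E(J^\circ)$ by $(1-s)^{2/3}$. It changes neither the other terms of $E_B$ nor the form domain. Apply \eqref{eq:cut} to the new pressures and \eqref{eq:glue} to the original ones. This gives
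\[
\calE(f)-s\int V_Jf^2\ge\Big(E-2\omega p_b^{2/3}-\big(1-(1-s)^{2/3}\big)E(J^\circ)\Big)\|f\|_2^2 .
\]
We have $1-(1-s)^{2/3}\le\frac23s+s^2$ and $E(J^\circ)\le\omega Np_b^{2/3}$. Choose $s=\pm1/(2\sqrt N)$ and $f=w\psi$, with $w$ bounded and Lipschitz. By \eqref{eq:gs},
\begin{equation}\label{eq:W}
\big|\bbE_n[Ww^2]\big|\le\sqrt N\big(\bbE_n|\nabla w|^2+5\omega p_b^{2/3}\,\bbE_n[w^2]\big).
\end{equation}
Since $V_J=p_ax_a+\sum_{a<i\le b}\rho_ix_i-p_bx_{b+1}$ and the tilts are non-negative, $|\nabla W|^2\le2p_b^2$. Take $w=\min([\pm W]_+,K)$ and $d^2=\bbE_n[w^2]$. Then \eqref{eq:W} gives
\[
d^3\le\bbE_n[w^3]\le\sqrt N\big(2p_b^2+5\omega p_b^{2/3}d^2\big).
\]
If $d\ge p_b^{2/3}$, it follows that $d\le(2+5\omega)\sqrt Np_b^{2/3}$. Otherwise this bound is trivial. Let $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}(c)}
Let $\varepsilon_N$ be the value of $E(J)$ when $|J|=N$, $n\notin J$, and all pressures in $J$ equal $1$. It depends only on $N$. We estimate it by comparison with the model of equal tilts $\rho_i\equiv1$, for which $p_k=k$. There the ground state is a Slater determinant of Airy functions (see \cite{IVW}). Since $\omega_k\sim(3\pi k/2)^{2/3}$, its energy satisfies
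\[
E=2^{-1/3}\sum_{k\le n}\omega_k\sim\varepsilon\sum_{k\le n}k^{2/3},\qquad\varepsilon=(9\pi^2/8)^{1/3}.
\]
Let $n\to\infty$ along multiples of $N+1$, and cut at all multiples of $N+1$. By monotonicity and homogeneity of $E(J)$,
\[
E_B\sim\frac{\varepsilon_N}{N+1}\sum_{k\le n}k^{2/3},\qquad\sum_{k\in B}k^{2/3}\sim\frac1{N+1}\sum_{k\le n}k^{2/3}.
\]
Lemma~\ref{lem:cut} therefore yields $\varepsilon_N\le\varepsilon(N+1)\le\varepsilon_N+\omega$. With $\vartheta=\frac23\varepsilon=(\pi^2/3)^{1/3}$, this means
\begin{equation}\label{eq:eps}
\big|\tfrac23\varepsilon_N-\vartheta N\big|\le C,\qquad N\ge0 .
\end{equation}

Return to general admissible tilts and put $\delta=S_n^{-1/3}\le1$. For $l\ge0$ define
\[
J_l=\{k\le n:(1+\delta)^l\le p_k<(1+\delta)^{l+1}\},\qquad N_l=|J_l|,\qquad r_l=(1+\delta)^{-l/3}.
\]
Each $J_l$ is an interval, and on it $p_k=(1+O(\delta))r_l^{-3}$. By Lemma~\ref{lem:rigid} and \eqref{eq:eps},
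\[
\bbE_n[V_{J_l}]=r_l^{-2}\big(\vartheta N_l+O(\delta N_l+\sqrt{N_l})\big).
\]
Consequently,
\[
\sum_{k\in J_l}\bbE_n[g_k]=\vartheta\sum_{k\in J_l}p_k^{-1/3}+O\big(\delta N_lr_l+\sqrt{N_l}\,r_l\big).
\]
We have $\sum_lN_lr_l\le2S_n$ and $\sum_lr_l\le C/\delta$. By the Cauchy--Schwarz inequality, the errors add up to $O(\delta S_n+\sqrt{S_n/\delta})=O(S_n^{2/3})$.\qed

\subsection{Proof of Theorem~\ref{thm:stat}(d)}
Let $y_b=p_b^{-1/3}$ for $b\le n$, and $y_{n+1}=0$. Summation by parts gives
\[
x_k=\sum_{b=k}^n(y_b^3-y_{b+1}^3)\,V_{[k,b]}.
\]
By Minkowski's inequality and Lemma~\ref{lem:rigid}, the variances under $\psi^2$ satisfy
\begin{equation}\label{eq:trace}
\begin{split}
\Big(\sum_{k=1}^n\Var x_k\Big)^{1/2}&\le\sum_{b=1}^n(y_b^3-y_{b+1}^3)\Big(\sum_{k\le b}\Var V_{[k,b]}\Big)^{1/2}\\
&\le C\sum_{b=1}^n(y_b^3-y_{b+1}^3)\frac b{y_b^2}\le3C\sum_{b=1}^nb\,(y_b-y_{b+1})=3CS_n .
\end{split}
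\end{equation}

The density $\psi^2$ is log-concave, see Appendix~\ref{app}. (For recent uses of log-concavity in related ensembles see \cite{Jo,HY}.) We apply a theorem of Kannan, Lov\'asz and Simonovits \cite{KLS}, in the form given by Bobkov \cite{Bo}. It states that there is a universal $C$ such that every log-concave probability measure $\nu$ on $\bbR^n$ satisfies
\[
\Var_\nu w\le C\Big(\sum_{k=1}^n\Var_\nu x_k\Big)\int|\nabla w|^2\dd\nu
\]
for all smooth $w$. Take $w=f/\psi$ with $f\in C_c^\infty(\bbA_n^+)$. By \eqref{eq:trace} and \eqref{eq:gs},
\[
\calE(f)-E\|f\|_2^2\ge cS_n^{-2}\big(\|f\|_2^2-\langle f,\psi\rangle^2\big).
\]
This is the claimed spectral gap. The covariance bound follows from the Markov property and the spectral theorem.\qed

\appendix
\section{Partition functions and the ground state}\label{app}
We collect the standard facts used above. Let all pressures be positive. Then $V(x)\ge x_1\min_kp_k$ on $\bbA_n^+$. So the operator $H$, defined by closing $\calE$ on $C_c^\infty(\bbA_n^+)$, has compact resolvent. Its lowest eigenvalue is simple, and $\psi$ is smooth and positive in $\bbA_n^+$. Testing $H\psi=E\psi$ against $w^2\psi$ gives, for bounded Lipschitz $w$,
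\begin{equation}\label{eq:gs}
\calE(w\psi)-E\|w\psi\|_2^2=\frac12\int|\nabla w|^2\psi^2 .
\end{equation}

By the Feynman--Kac formula, $u_t=\e^{-tH}1$ is given by
\[
u_t(x)=\mathbf P^x_{[0,t]}\big(\1_{\Omega_{[0,t]}}\e^{-\int_0^tV(X)}\big),
\]
and $Z_t=\int u_t$. Jensen's inequality gives $\e^{-\int_0^tV(X)}\le\frac1t\int_0^t\e^{-tV(X(s))}\dd s$. Since Brownian motion preserves Lebesgue measure,
\begin{equation}\label{eq:Z}
Z_t\le\int_{\bbA_n^+}\e^{-tV(x)}\dd x=\prod_{k=1}^n\frac1{tp_k}.
\end{equation}
Thus \eqref{eq:free} is well defined. So is the free measure above any continuous floor, by comparison with a constant floor.

The stationary measure is defined, for $F$ depending on the paths in $I=[s,t]$, by
\begin{equation}\label{eq:stat}
\bbE_n[F]=\e^{(t-s)E}\int\psi(x)\,\mathbf P^x_I\big(F\,\1_{\Omega_I}\e^{-\int_IV(X)}\psi(X(t))\big)\dd x .
\end{equation}
By \eqref{eq:Z} we have $u_t\in L^2$, so $\e^{tE}u_t\to\|\psi\|_1\psi$ in $L^2$. It follows that $\bbP_{n,T}\to\bbP_n$ in total variation on every bounded time interval (compare \cite{DLZ}). The convergence of $\e^{tE}u_t$ is also uniform, since $\e^{-H}$ maps $L^2$ boundedly into $L^\infty$.

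Finally, $\psi$ is log-concave by the argument of Brascamp and Lieb \cite{BL}. In the formula for $u_t$, replace the integral by a Riemann sum and impose the constraint only at the grid times. Since $\bbA_n^+$ is convex and $V$ is linear, Pr\'ekopa's theorem shows that the result is log-concave in $x$. This property passes to the pointwise limit $u_t$, and then to $\psi$.

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{BCG} M. Basu Roy Chowdhury, P. Caputo, S. Ganguly, Characterizing Gibbs states for area-tilted Brownian lines, \emph{Ann. Probab.} 53 (2025), 2196--2255.
\bibitem{Bo} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999), 1903--1921.
\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.
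\bibitem{CG} P. Caputo, S. Ganguly, Uniqueness, mixing, and optimal tails for Brownian line ensembles with geometric area tilt, \emph{Probab. Math. Phys.} 6 (2025), 195--239.
\bibitem{CIW1} P. Caputo, D. Ioffe, V. Wachtel, Confinement of Brownian polymers under geometric area tilts, \emph{Electron. J. Probab.} 24 (2019); arXiv:1809.03209.
\bibitem{CIW2} P. Caputo, D. Ioffe, V. Wachtel, Tightness and line ensembles for Brownian polymers under geometric area tilts, in \emph{Statistical Mechanics of Classical and Disordered Systems}, Springer, 2019; arXiv:1906.06533.
\bibitem{DLZ} A. Dembo, E. Lubetzky, O. Zeitouni, On the limiting law of line ensembles of Brownian polymers with geometric area tilts, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024); arXiv:2201.01635.
\bibitem{DS} E. Dimitrov, C. Serio, Uniform convergence of Dyson Ferrari--Spohn diffusions to the Airy line ensemble, arXiv:2305.03723.
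\bibitem{FSh} P. L. Ferrari, S. Shlosman, The Airy$_2$ process and the 3D Ising model, \emph{J. Phys. A} 56 (2023).
\bibitem{FS} P. L. Ferrari, H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, \emph{Ann. Probab.} 33 (2005), 1302--1325.
\bibitem{GW} S. Ganguly, V. Winstein, Correlation decay in area-tilted line ensembles, arXiv:2608.05089.
\bibitem{HKS} M. Hegde, Y. H. Kim, C. Serio, Scaling limit and tail bounds for a random walk model of SOS level lines, arXiv:2502.10384.
\bibitem{HY} J. Huang, Z. Yang, Concentration of the half-space Airy line ensembles, arXiv:2611.31718.
\bibitem{IVW} D. Ioffe, Y. Velenik, V. Wachtel, Dyson Ferrari--Spohn diffusions and ordered walks under area tilts, \emph{Probab. Theory Related Fields} 170 (2018), 11--47.
\bibitem{Jo} S. G. G. Johnston, Log-concavity and concentration bounds for $\beta$-ensemble gaps, arXiv:2601.04869.
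\bibitem{KLS} R. Kannan, L. Lov\'asz, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13 (1995), 541--559.
\bibitem{MZ} P. Maillard, O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1144--1160.
\end{thebibliography}
\end{document}
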